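\documentclass{amsproc}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\frat}{\mathrm{Frat}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}

\title[Ranks and Sylow subgroups of verbal subgroups]{On the rank and the Sylow subgroups of a verbal subgroup of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a multilinear commutator word, and let $G$ be a finite group whose nilpotent subgroups generated by $w$-values all have rank at most $r$. We prove that $w(G)$ has rank at most $\frac74r+1$. For Engel words and lower central words we obtain the sharp bound $r+1$. We also settle the question whether the Sylow $p$-subgroups of $w(G)$ are always generated by $w$-values. They are for $p=2$, but not for $p=17$ and $w=[[x_1,x_2],[x_3,x_4]]$.
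\end{abstract}

\maketitle

\section{Introduction}

A finite group has rank at most $r$ if each of its subgroups has $r$ generators. By a theorem of Guralnick \cite{gur} and Lucchini \cite{luc}, the rank of a finite group exceeds the largest rank of its Sylow subgroups by at most $1$.

For a word $w$, let $G_w$ be the set of $w$-values in a group $G$, and let $w(G)=\langle G_w\rangle$. Detomi, Morigi and Shumyatsky \cite{DMS} asked for a verbal analogue of that theorem.
\medskip

{\sc Question.} {\it Suppose that the nilpotent subgroups generated by $w$-values in a finite group $G$ have rank at most $r$. Does $w(G)$ have rank bounded by a function of $r$ and $w$?}
\medskip

They observed that the answer is negative for power words, and studied multilinear commutator words, that is, nested commutators in distinct variables. For these they proved the bound $r+1$ when $G$ is soluble or simple. For arbitrary $G$ they obtained a bound depending on $r$ and $w$, but only by imposing the hypothesis on all \emph{metanilpotent} subgroups generated by $w$-values. Our first result removes this extra assumption and gives a linear bound that does not depend on the word.

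\begin{thm}\label{thm:main}
Let $w$ be a multilinear commutator word, and suppose that the nilpotent subgroups generated by $w$-values in a finite group $G$ have rank at most $r$. Then $w(G)$ has rank at most $\frac74r+1$.
\end{thm}

The proof is connected with a question of Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS}: if $P$ is a Sylow $p$-subgroup of $G$, is it true that
\begin{equation}\label{focal}
P\cap w(G)=\langle P\cap G_w\rangle\,?
\end{equation}
For $w=[x,y]$ this follows from the Focal Subgroup Theorem. For multilinear commutator words it was shown in \cite{AFS} that $P\cap w(G)$ is generated by powers of $w$-values. Equality (\ref{focal}) was proved for soluble groups in \cite{dSSh} (derived words) and \cite{DMS} (all multilinear commutator words). We establish the following, where $G^{(\infty)}$ denotes the last term of the derived series.

\begin{prop}\label{prop:focal}
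Let $w$ be a multilinear commutator word and $P$ a Sylow $p$-subgroup of a finite group $G$.
\begin{enumerate}
\item[(i)] If $p=2$, or if $G^{(\infty)}/O_{2'}(G^{(\infty)})$ is a central product of quasisimple groups, then {\rm(\ref{focal})} holds.
\item[(ii)] In all cases $(P\cap w(G))/\langle P\cap G_w\rangle$ has rank at most $\frac34\rho$, where $\rho$ is the rank of a Sylow $2$-subgroup of $G^{(\infty)}$.
\end{enumerate}
\end{prop}

It was also asked in \cite{DMS} what happens for Engel words. Here the answer is complete.

\begin{thm}\label{thm:engel}
Let $w$ be an Engel word $[x,y,\dots,y]$ or a lower central word $[x_1,\dots,x_n]$ with $n\ge2$. Then {\rm(\ref{focal})} holds for all finite groups $G$ and all primes $p$. If the nilpotent subgroups of $G$ generated by $w$-values have rank at most $r$, then $w(G)$ has rank at most $r+1$.
\end{thm}

The bound $r+1$ cannot be lowered for any of the words considered. Indeed, let $V$ be the sum of $m$ copies of a faithful $2$-dimensional $\F_{11}SL_2(5)$-module. The group $V\rtimes SL_2(5)$ is perfect and its nilpotent subgroups have rank at most $2m$, while $V\langle-1\rangle$ needs $2m+1$ generators.

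Whenever (\ref{focal}) holds for all primes, the bound $r+1$ follows. However, the question of \cite{AFS} has a negative answer in general.

\begin{thm}\label{thm:counter}
There is a finite perfect group $G$ with $G/O_2(G)\cong SL_2(16)$ in which no element of order $17$ has the form $[[g_1,g_2],[g_3,g_4]]$. Thus {\rm(\ref{focal})} fails for $p=17$ and every multilinear commutator word $w=[u,v]$ in which neither $u$ nor $v$ is a single variable.
\end{thm}

We have not been able to decide whether $\frac74r+1$ can always be replaced by $r+1$ in Theorem \ref{thm:main}. Theorem \ref{thm:counter} shows that this cannot be done by proving (\ref{focal}).

Theorem \ref{thm:main} depends on the classification of finite simple groups, notably through the Ore conjecture \cite{lost}, the Schreier conjecture and the list of Schur multipliers. The reduction to minimal supplements follows \cite{DMS}. Our lifting argument is a variant of one of Guralnick and Tiep \cite{GT}, which rests on work of Isaacs \cite{isaacs}. The exceptional role of extensions of extraspecial $2$-groups in lifting problems is also pointed out in \cite{GT}.

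\section{Lifting word values}\label{sec:lift}

We write $[a,b]=a^{-1}b^{-1}ab$. The derived words are defined by $\delta_0=x_1$ and $\delta_{k+1}=[\delta_k,\delta_k]$, with disjoint sets of variables. If $w$ is a multilinear commutator word and $k$ is large enough, then every $\delta_k$-value is a $w$-value. Note also that $[y,b_1,\dots,b_j]$ is a $\delta_k$-value whenever $j\ge k$ and all the $b_i$ are $\delta_k$-values.

The first lemma should be compared with \cite[Section 2]{GT}, where the normal subgroup lies in the Frattini subgroup. We need a weaker hypothesis, which concerns only the supplements containing a given element.

\begin{lem}\label{lem:classes}
Let $M$ be a nilpotent normal subgroup of odd order of a finite group $L$, with $M=[M,L]$. Let $b,c\in L$ satisfy $L=\langle b,c\rangle M$, and suppose that no proper subgroup of $L$ containing $b$ supplements $M$. Then every element of $cbM$ has the form $c^ub^v$ with $u,v\in M$.
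\end{lem}

\begin{proof}
In $\C L$ put $\beta=|M|^{-1}\sum_{v\in M}b^v$ and $\gamma=|M|^{-1}\sum_{u\in M}c^u$. Let $e_\theta$ be the central idempotent of $\C M$ attached to an irreducible character $\theta$. It suffices to show that $\gamma\beta e_\theta=0$ for $\theta\ne1$, for then $\gamma\beta=cbe_1$, whose support is $cbM$.

The element $\beta$ commutes with $e_\theta$, while $e_\theta\beta=\beta e_{\theta^b}$. Hence $\beta e_\theta=0$ unless $b$ fixes $\theta$, and likewise for $\gamma$ and $c$. So we may assume that $\theta\neq1$ is $L$-invariant. It is then nonlinear, because $M=[M,L]$. The hypotheses pass to $L/\ker\theta$, so we may also assume that $\theta$ is faithful. Then $\theta$ lies over a faithful $L$-invariant character $\lambda$ of $Z=Z(M)$, and $Z\le Z(L)$.

Let $A$ be the second centre of $M$, so that $A>Z$. As $A$ has odd order and class at most $2$, Baer's operation $x+y=xy[y,x]^{1/2}$ makes $A$ into an abelian group $A^+$ on which $L$ acts. Here $x+z=xz$ for $z\in Z$. Let $\Lambda$ be the set of characters of $A^+$ extending $\lambda$. For $\mu\in\Lambda$, $x\in A$ and $m\in M$ we have
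\[
\mu(x^m)=\mu(x)\lambda([x,m]).
\]
The characters $x\mapsto\lambda([x,m])$ form a group which separates the elements of $A/Z$, so they are all the characters of $A/Z$. Thus $M$ is transitive on $\Lambda$, and the stabilizers in $L$ are proper supplements to $M$. Therefore $b$ fixes no member of $\Lambda$.

If the subgroup $\{x^b-x\mid x\in A\}$ of $A^+$ met $Z$ trivially, then some member of $\Lambda$ would be trivial on it and so fixed by $b$. Hence $x^b=xz$ for some $x\in A$ and $1\ne z\in Z$. Then $b^x=bz^{-1}$, so $\beta=\beta z^{-1}$ and $\beta e_\theta=\lambda(z)^{-1}\beta e_\theta$. It follows that $\beta e_\theta=0$.
\end{proof}

\begin{lem}\label{lem:periodic}
Let $N$ be a nilpotent normal $p'$-subgroup of a finite group $G$, with $O_2(N)\le Z(G)$. Let $Q$ be a $p$-subgroup and $b$ a $\delta_k$-value normalizing $QN$. If $x\in Q$ and $xN$ is a periodic point of the map $yN\mapsto[y,b]N$, then $x$ is a $\delta_k$-value.
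\end{lem}

\begin{proof}
Choose $R\le QN$ minimal subject to being $b$-invariant and satisfying $RN=\langle x^{\langle b\rangle}\rangle N$. Put $M=R\cap N$ and $L=R\langle b\rangle$. By minimality $R=O^{p'}(R)$, whence $M=[M,R]$. In particular $M$ has odd order. If $b\in U\le L$ and $UM=L$, then $R=(U\cap R)M$, and minimality gives $U=L$.

Take a $p$-element $y_0\in R\cap xN$ and put $y_{i+1}=[y_i,b]$. The sequence $y_iM$ is periodic, of period $m$ say, so $\langle y_i,b\rangle M=L$ for every $i$. Apply Lemma \ref{lem:classes} with $c=(b^{-1})^{y_i}$, noting that $cb=y_{i+1}$. It shows that each element of $y_{i+1}M$ has the form
\[
c^ub^v=[v^{-1}y_iu,\,b^v],\qquad\text{where } v^{-1}y_iu\in y_iM.
\]
By induction, each element of $y_0M=y_{km}M$ has the form $[y,b_1,\dots,b_{km}]$ with the $b_j$ conjugate to $b$. Hence $y_0$ is a $\delta_k$-value. Finally, $x$ and $y_0$ are $p$-elements of the same coset of $N$, so they are conjugate by Sylow's theorem in $\langle x\rangle N$.
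\end{proof}

\begin{lem}\label{lem:normal}
If $Z$ is a normal subgroup of a perfect group $G$, then $[Z,G]$ is generated by $\delta_k$-values.
\end{lem}

\begin{proof}
Let $Z_j$ be generated by the elements $[z,b_1,\dots,b_j]$, where $z\in Z$ and the $b_i$ are $\delta_k$-values. These subgroups are normal, and $Z_{j+1}=[Z_j,G]$ because the $\delta_k$-values generate $G$. By the Three Subgroup Lemma $[Z,G,G]=[Z,G]$. So $Z_j=[Z,G]$ for every $j\ge1$, and we may take $j>k$.
\end{proof}

We will use Puig's Hyperfocal Subgroup Theorem \cite{puig} (see also \cite[Lemma 2.2]{BCGLO}).

\begin{thm}\label{thm:puig}
If $P$ is a Sylow $p$-subgroup of a finite group $G$, then $P\cap O^p(G)$ is generated by the subgroups $[Q,g]$, where $Q\le P$ and $g$ is a $p'$-element of $N_G(Q)$.
\end{thm}

\section{Proof of Proposition \ref{prop:focal}}

In this section all groups are finite. We fix a prime $p$, a multilinear commutator word $w$, and an integer $k$ such that $\delta_k$-values are $w$-values. Given a Sylow $p$-subgroup $P$ of $G$, put $W=\langle P\cap G_w\rangle$. This is a normal subgroup of $P$. We write $\Delta(G)$ for the rank of $(P\cap w(G))/W$, which does not depend on the choice of $P$. By \cite[Proposition 1.2]{DMS}, $\Delta(G)=0$ if $G$ is soluble.

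Recall that a minimal supplement $H$ to a normal subgroup $K$ satisfies $H\cap K\le\frat(H)$. In particular, $H$ and $G/K$ have the same nonabelian composition factors.

\begin{lem}\label{lem:add}
If $G=HK$, where $K$ is a perfect normal subgroup, then $\Delta(G)\le\Delta(H)+\Delta(K)$.
\end{lem}

\begin{proof}
Choose $P$ so that $P\cap H$ is a Sylow subgroup of $H$. As $w(G)=w(H)K$, we have $P\cap w(G)=(P\cap w(H))(P\cap K)$. Modulo $W$, the first factor has rank at most $\Delta(H)$, and the second is normal of rank at most $\Delta(K)$.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $S_1,\dots,S_n$ be the nonabelian composition factors of $G$, with multiplicities. There are subgroups $G_i\le G$ such that $G_i/\frat(G_i)\cong S_i$ and $\Delta(G)\le\sum_i\Delta(G_i)$.
\end{lem}

\begin{proof}
We use induction on $|G|$, and may assume that $G$ is not soluble. If $G$ has a perfect normal subgroup $K$ with $1<K<G$, apply Lemma \ref{lem:add} and induction to $K$ and a minimal supplement to $K$. Otherwise $G$ is perfect, and it is simple modulo its soluble radical $R$.

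Let $F$ be the Fitting subgroup of $G$. If $F\le\frat(G)$, then $G/\frat(G)$ has trivial Fitting subgroup. So $R=\frat(G)$, and we take $G_1=G$.

Otherwise $G=HF$ for some $H<G$. Put $J=O_{p'}(F)[O_p(F),G]$. Since $F/J$ is central in the perfect group $G/J$, we have $G=HJ$, and hence $G=w(H)J$. Choosing $P$ as in Lemma \ref{lem:add}, we get $P=(P\cap w(H))[O_p(F),G]$. The last factor lies in $W$ by Lemma \ref{lem:normal}. Thus $\Delta(G)\le\Delta(H)$, and induction applies.
\end{proof}

\begin{lem}\label{lem:frattini}
Suppose that $S=G/\frat(G)$ is a nonabelian simple group.
\begin{enumerate}
\item[(i)] If $p=2$ or $O_2(G)\le Z(G)$, then $\Delta(G)=0$.
\item[(ii)] If $p$ is odd, then $\Delta(G)\le\log_p|S|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ is perfect. Write $F=\frat(G)=Z\times N$, where $Z$ is a $p$-group and $N$ is a $p'$-group. By Lemma \ref{lem:normal}, $[Z,G]\le W$. In a perfect group a central $p$-subgroup lies in the derived subgroup of a Sylow $p$-subgroup \cite[IV.2.2]{hup}. Therefore
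\begin{equation}\label{central}
Z\le P'[Z,G].
\end{equation}

(i) In both cases $O_2(N)\le Z(G)$. Let $Z\le Q\le P$, and let $g$ be a $p'$-element of $N_G(Q)$. By the Ore conjecture \cite{lost}, every element of $S$ is a $\delta_k$-value. So there is a $\delta_k$-value $b\in gF$, and it normalizes $QF=QN$.

Let $U$ be the image of $[Q,g]$ in $S$. By coprime action, $y\mapsto[y,g]$ induces a bijection of $U/\frat(U)$. When one self-map of a finite set is a quotient of another, periodic points lift to periodic points. Hence $U$ is generated by periodic points of $y\mapsto[y,g]$. In turn, these lift to periodic points of $yN\mapsto[y,b]N$ on $QN/N$. Lemma \ref{lem:periodic} now gives $[Q,g]\le WZ$.

By Theorem \ref{thm:puig}, $P=WZ$. Then $P=WP'$ by (\ref{central}), so $P=W$.

(ii) Put $Y=P/[Z,G]$, $\bar Z=Z/[Z,G]$ and $|S|_p=p^m$. It suffices to show that $Y$ has rank at most $m$, and we may assume that $\bar Z\ne1$. The group $\bar Z$ is a quotient of the Schur multiplier of $S$. Hence it is cyclic, unless $S=PSU_4(3)$, $p=3$ and $|\bar Z|=9$ \cite[Section 6.1]{GLS}. In that case $m=6$ and $Y/\bar Z$ has rank $4$, so the claim holds.

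Let $\bar Z$ be cyclic. If $Y/\bar Z$ is not elementary abelian, it has rank at most $m-1$ and we are done. Otherwise (\ref{central}) shows that $\bar Z=Y'$ has order $p$. Then $Y$ is nonabelian of order $p^{m+1}$, so again its rank is at most $m$.
\end{proof}

\begin{lem}\label{lem:layer}
If $G$ is perfect and $G/O_{2'}(G)$ is a central product of quasisimple groups $E_1,\dots,E_t$, then $\Delta(G)=0$.
\end{lem}

\begin{proof}
Let $K_i$ be the last term of the derived series of the preimage of $E_i$. The $K_i$ are perfect and normal, and their product is $G$. By Lemma \ref{lem:add} we may assume that $t=1$.

Lemma \ref{lem:reduce} gives $X\le G$ with $X/\frat(X)\cong E_1/Z(E_1)$ and $\Delta(G)\le\Delta(X)$. The natural map $X\to E_1/Z(E_1)$ has soluble kernel, so it is onto and its kernel is $\frat(X)$. Hence $[O_2(X),X]\le O_{2'}(G)\cap O_2(X)=1$, and Lemma \ref{lem:frattini}(i) applies.
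\end{proof}

\begin{lem}\label{lem:GL}
If $p$ is odd, then $\log_p|GL_d(2)|_p\le\frac34d$.
\end{lem}

\begin{proof}
Let $e$ be the order of $2$ modulo $p$, let $p^a=(2^e-1)_p$, and put $m=\lfloor d/e\rfloor$. Then $|GL_d(2)|_p=p^{am}(m!)_p$, so it is enough to check that $a+\frac1{p-1}\le\frac34e$. For $p=3$ we have $e=2$ and $a=1$. For $p\ge5$ we have $a<e/2$ and $\frac1{p-1}\le e/4$.
\end{proof}

\begin{proof}[{\textsc{Proof of Proposition \ref{prop:focal}}}]
A minimal supplement to $G^{(\infty)}$ is soluble. So $\Delta(G)\le\Delta(G^{(\infty)})$ by Lemma \ref{lem:add}, and we may assume that $G$ is perfect. Part (i) follows from Lemmas \ref{lem:reduce}, \ref{lem:frattini}(i) and \ref{lem:layer}. In part (ii) we may therefore assume that $p$ is odd.

Put $\bar G=G/O_{2'}(G)$ and $T=O_2(\bar G)$. Let $E=E_1\cdots E_t$ be the product of the components of $\bar G$. The generalized Fitting subgroup of $\bar G$ is $TE$, and $T\cap E=Z(E)$. Let $V=T/\frat(T)Z(E)$ have order $2^d$. The section $V\times\prod_iE_i/Z(E_i)$ of $G$ shows that $d+t\le\rho$.

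Let $C$ be the kernel of the action of $\bar G$ on $V$ and on the set $\{E_1,\dots,E_t\}$. An element of odd order in $C_C(E)$ centralizes $V$ and $Z(E)$, hence $T$, and so it lies in the $2$-group $Z(TE)$. Thus $C_C(E)$ is a $2$-group. By the Schreier conjecture $C/E$ is soluble. So the nonabelian composition factors of $\bar G/E$ are those of $\bar G/C$, which embeds in $GL_d(2)\times\mathrm{Sym}(t)$.

Let $K$ be the last term of the derived series of the preimage of $E$ in $G$, and let $H$ be a minimal supplement to $K$. Then $\Delta(K)=0$ by Lemma \ref{lem:layer}, and $H$ has the same nonabelian composition factors as $\bar G/C$. Lemmas \ref{lem:add}, \ref{lem:reduce}, \ref{lem:frattini}(ii) and \ref{lem:GL} give
\[
\Delta(G)\le\Delta(H)\le\log_p|\bar G/C|_p\le\tfrac34d+\tfrac{t}{p-1}\le\tfrac34\rho.\qedhere
\]
\end{proof}

\section{The proofs of Theorem \ref{thm:main} and Theorem \ref{thm:engel}}

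\begin{proof}[{\textsc{Proof of Theorem \ref{thm:main}}}]
For each Sylow subgroup $P$ of $G$, the hypothesis says that $\langle P\cap G_w\rangle$ has rank at most $r$. By Proposition \ref{prop:focal}(i), the Sylow $2$-subgroups of $w(G)$ have rank at most $r$. Since $G^{(\infty)}\le w(G)$, we get $\rho\le r$. By Proposition \ref{prop:focal}(ii), every Sylow subgroup of $w(G)$ has rank at most $r+\frac34r$. The theorem of Guralnick and Lucchini completes the proof.
\end{proof}

\begin{proof}[{\textsc{Proof of Theorem \ref{thm:engel}}}]
We use just two properties of $w$. Its values lie in the derived subgroup, and a finite group satisfying the law $w=1$ is nilpotent. For Engel words the latter is Zorn's theorem \cite[12.3.4]{Rob}.

Put $W=\langle P\cap G_w\rangle$. Since $G=P\,O^p(G)$, we have
\[
P\cap w(G)\le w(P)\,(P\cap O^p(G)),
\]
and clearly $w(P)\le W$. Let $Q\le P$, let $g$ be a $p'$-element of $N_G(Q)$, and put $L=Q\langle g\rangle$. As $L/w(L)$ is nilpotent, $[Q,g]\le w(L)$. All $w$-values of $L$ lie in $L'\le Q$, so $w(L)\le W$. By Theorem \ref{thm:puig}, $P\cap O^p(G)\le W$. This proves (\ref{focal}), and the bound $r+1$ follows from \cite{gur,luc}.
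\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

Put $\F=\F_{16}$, $S=SL_2(\F)$ and $V=\F^2$. A subgroup of order $17$ of $S$ permutes the $17$ lines of $V$ regularly. Its normalizer is dihedral of order $34$, and this is the only proper nonabelian subgroup containing it.

Write $S=F/R$ with $F$ free of rank $2$. Let $\Gamma$ be the inverse limit of the groups $F/M$, where $M\le R$ is normal in $F$ and $R/M$ is a finite $2$-group. Then $\Gamma$ has an open normal pro-$2$ subgroup $\Gamma_0$ with $\Gamma/\Gamma_0=S$. We will show that no $\delta_2$-value of $\Gamma$ has order $17$. From now on subgroups are closed, maps are continuous, and modules are left modules.

Since $F$ is free, every homomorphism from $\Gamma$ to a finite group lifts to any extension of that group by a finite $2$-group. This means that $\Gamma$ has cohomological $2$-dimension at most $1$. So its subgroups have the same lifting property, and $H^2(\Gamma,A)=0$ for every finite $\F\Gamma$-module $A$ \cite[I.3.3--I.3.4]{serre}. In particular, $1$-cocycles of $\Gamma$ lift along surjections of such modules.

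\begin{lem}\label{lem:H1}
Let $H=\langle a,b\rangle\le\Gamma$, where $x=[a,b]$ has order $17$. Let $H$ act on $V$ through a homomorphism $\varphi:H\to S$ with $\varphi(x)\ne1$. Then $H^1(H,V)=0$.
\end{lem}

\begin{proof}
Regarding $V$ as a symplectic $\F_2$-space, we have $S\le Sp_8(2)$. Let $\mathcal C$ be the preimage of $S$ in the complex Clifford group $(C_8\circ2^{1+8}).Sp_8(2)\le U_{16}(\C)$ (see \cite{NRS}). Its normal subgroup $E=C_8\circ2^{1+8}$ is irreducible with centre $Z$, and $\mathcal C/E=S$ and $E/Z=V$. Representatives $\tilde v\in E$ of the elements $v\in V$ form an orthogonal basis of the matrix algebra.

Lift $\varphi$ to $\mathcal C$, and let $A$, $B$, $\xi$ be the images of $a$, $b$, $x$. Each nontrivial power of $\xi$ fixes only one of the lines $\C\tilde v$ under conjugation, so its trace has absolute value $1$. The multiplicities $m_i$ of the eigenvalues of $\xi$ therefore satisfy $\sum m_i=16$ and $\sum m_i^2=(256+16)/17=16$. So exactly one $17$th root of unity is not an eigenvalue. Since $\det\xi=1$, that root is $1$, and $\tr\xi=-1$.

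Let $s=(u,v)\in V\oplus V$. As $\xi$ is fixed-point-free on $V$, there is a unique $t\in V$, depending additively on $s$, such that
\[
[A\tilde u,B\tilde v]^{\tilde t}=\xi\,\kappa(s)\quad\text{with }\kappa(s)\in Z\le\C^*.
\]
The scalar $\kappa(s)$ does not depend on the representatives. It is a product of images of $\tilde u^{\pm1},\tilde v^{\pm1},\tilde t^{\pm1}$ under fixed automorphisms of $E$. Since $E$ has class $2$, reordering the factors gives
\[
\kappa(s+s')=\kappa(s)\kappa(s')\beta(s,s')
\]
for a symmetric bicharacter $\beta$.

Taking traces, $\kappa(s)=-\tr[A\tilde u,B\tilde v]$. By Schur's lemma, the mean of $\tr[A\tilde u,B\tilde v]$ over $u$ is $|\tr B\tilde v|^2/16$. By orthogonality, the mean of $|\tr B\tilde v|^2$ over $v$ is $1$. Hence
\begin{equation}\label{gauss}
\sum_{s}\kappa(s)=-16^3.
\end{equation}

Let $\Lambda$ be the set of pairs $(u,v)$ for which $a\mapsto A\tilde uZ$, $b\mapsto B\tilde vZ$ defines a homomorphism $H\to\mathcal C/Z$. It is a subgroup of $V\oplus V$ isomorphic to the group of $1$-cocycles $H\to V$. Suppose that the $\F$-space $H^1(H,V)$ is nonzero. Then $|\Lambda|\ge16^3$. Each of these homomorphisms lifts to $\mathcal C$, and the lift maps $x$ to an element of order $17$. Thus $\kappa=1$ on $\Lambda$.

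It follows that $\Lambda\le\Lambda^\perp$ with respect to $\beta$, and that $\kappa$ sums to zero on each coset of $\Lambda$ outside $\Lambda^\perp$. Also $\kappa$ induces a function on $U=\Lambda^\perp/\Lambda$. By (\ref{gauss}), the sum $g=\sum_{s\in U}\kappa(s)$ satisfies $-1\le g<0$. On the other hand,
\[
|g|^2=\sum_{s'\in U}\kappa(s')\sum_{s\in U}\beta(s,s')=|U|\sum_{s'\in U_0}\kappa(s'),
\]
where $U_0$ is the radical of $\beta$ on $U$. As $\kappa$ is a character of $U_0$, the number $|g|^2$ is an integer multiple of $|U|$. Hence $|U|=1$ and $g=1$, a contradiction.
\end{proof}

Let $\cF_j$ be the space of functions $f:V\setminus\{0\}\to\F$ with $f(\lambda v)=\lambda^jf(v)$ for all $\lambda\in\F^*$. The group $S$ acts on it by $(gf)(v)=f(g^{-1}v)$. Let $X,Y$ be the coordinate functions, and for $q\in\{1,4\}$ put $V_q=\F X^q+\F Y^q\le\cF_q$.

The function $s_0=\sqrt{XY}=X^8Y^8$ lies in $\cF_1\setminus V_1$. The coset $s_0+V_1$ is $S$-invariant, since $g(XY)\in XY+\F X^2+\F Y^2$ for $g\in S$. It contains no fixed point, because $S$ is transitive on nonzero vectors. As $V_1\cong V$, this shows that $H^1(S,V)\neq0$.

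\begin{lem}\label{lem:normalize}
If $a,b\in\Gamma$ and $x=[a,b]$ has order $17$, then $a$ and $b$ normalize $Q=\langle x\rangle$, and at least one of them inverts $x$.
\end{lem}

\begin{proof}
Put $H=\langle a,b\rangle$ and $N=H\cap\Gamma_0$. Since $H^1(S,V)\ne0$ and inflation is injective, Lemma \ref{lem:H1} shows that $H/N\neq S$. So $D=H/N$ is dihedral of order $34$, and it suffices to prove that $Q$ is normal in $H$.

Suppose not, and let $K$ be a maximal open subgroup of $H$ containing $N_H(Q)$. By the Frattini argument $H=NK$. Hence $U=N/(N\cap K)$ is an irreducible $\F_2D$-module, and $H/(N\cap K)=U\rtimes D$, where the complement is the image of $K$. The group $N_H(Q)$ maps onto the normalizer of the image of $Q$, so $C_U(Q)=0$.

There are two nontrivial irreducible $\F_2D$-modules. Both have dimension $8$, and both are restrictions of $V$ along embeddings $D\to S$. The projection $H\to U$ is a cocycle which is nonzero on $N$, so it is not a coboundary. This contradicts Lemma \ref{lem:H1}.
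\end{proof}

\begin{lem}\label{lem:invert}
If $b\in\Gamma$ inverts an element $x$ of order $17$, then $b$ is not a commutator.
\end{lem}

\begin{proof}
Suppose that $b=[c,d]$. Put $H=\langle c,d\rangle$, $Q=\langle x\rangle$ and $N=N_\Gamma(Q)$. The image of $b$ in $S$ is an involution, so it has trace $0=2$. Two elements of $SL_2$ whose commutator has trace $2$ have a common eigenvector over the algebraic closure. Here this vector spans the fixed line of $b$, which is defined over $\F$. After conjugation we may therefore assume that $H$ stabilizes the line through $e=(1,0)$.

We will use the following observation twice. A $1$-cocycle of $N$ that vanishes on $Q$ takes its values among the fixed points of $Q$.

Let $s$ be the unique fixed point of $Q$ in $s_0+V_1$. It is fixed by $N$. Since $s\neq0$ and $Q$ is transitive on lines, $s(e)\ne0$. For $q\in\{1,4\}$ define the cocycle
\[
\psi_q:\Gamma\to V_q,\qquad \psi_q(g)=gs^q+s^q,
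\]
which vanishes on $N$. Let $\omega$ be the $S$-invariant alternating form on $V_q$ with $\omega(X^q,Y^q)=1$.

\smallskip
{\it Step 1: a cocycle that vanishes on $N$ and, at $e$, on $H$.} Let $M_0\le\cF_5$ be spanned by the products $ff'$ with $f\in V_1$ and $f'\in V_4$. Put $M=M_0+V_1s^4+sV_4$. The monomials
\[
X^5,\ X^4Y,\ XY^4,\ Y^5;\qquad X^3Y^2,\ X^2Y^3;\qquad X^{12}Y^8,\ X^8Y^{12}
\]
form a basis of $M$, as one sees by setting $Y=1$. Hence $M$ is an $S$-module, and $(f,f')\mapsto fs^4+sf'$ identifies $V_1\oplus V_4$ with $M/M_0$. The eigenvalues of $x$ on $M$ are $\zeta^{\pm1},\zeta^{\pm4},\zeta^{\pm3},\zeta^{\pm5}$ for some $\zeta$ of order $17$, so $C_M(Q)=0$.

Lift the cocycle $(\psi_1,0)$ to a cocycle $\alpha_1:\Gamma\to M$. Adding a coboundary with values in $M_0$, we may assume that $\alpha_1$ vanishes on $Q$, and hence on $N$. Next,
\[
\alpha_2(g)=gs^5+s^5=\psi_1(g)s^4+s\psi_4(g)+\psi_1(g)\psi_4(g)
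\]
is a cocycle $\Gamma\to M$ which lifts $(\psi_1,\psi_4)$ and vanishes on $N$.

There is a character $\chi:H\to\F^*$ such that $(hf)(e)=\chi(h)f(e)$ for $h\in H$ and $f\in\cF_5$. In particular $\alpha_2(h)(e)=(\chi(h)+1)s(e)^5$. If $\chi=1$, put $\alpha=\alpha_2$.

If $\chi\ne1$, consider the action $t\mapsto\chi(h)t+\alpha_1(h)(e)$ of $H$ on $\F$. The element $b$ acts trivially, so the actions of $c$ and $d$ commute. One of them has a unique fixed point $t_0$, which is then fixed by $H$. Thus $\alpha_1(h)(e)=(\chi(h)+1)t_0$, and we put $\alpha=\alpha_1+t_0s(e)^{-5}\alpha_2$.

In either case $\alpha$ vanishes on $N$, and $\alpha(h)(e)=0$ for all $h\in H$. Moreover $\alpha$ lifts $(\lambda_1\psi_1,\lambda_4\psi_4)$ for scalars $\lambda_1,\lambda_4$ that are not both zero. After rescaling, fix $q$ with $\lambda_q=1$, and write $\psi=\psi_q$.

\smallskip
{\it Step 2: a cochain that vanishes at $b$.} For $f\in\cF_0$ let $\Sigma(f)$ be the sum of the values of $f$ over the $17$ lines. The pairing $\Sigma(ff')$ between $\cF_5$ and $\cF_{10}$ is perfect and $S$-invariant, so $\cF_{10}$ maps onto the dual of $M$. Write $f_q$ for the $V_q$-component of $f\in M$ modulo $M_0$. By lifting, we find a cocycle $\beta:\Gamma\to\cF_{10}$ with
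\[
\Sigma(f\beta(g))=\omega(f_q,\psi(g))\qquad(f\in M,\ g\in\Gamma).
\]
The cup product of $\alpha$ and $\beta$ lies in $H^2(\Gamma,\cF_0)=0$. So there is a map $\gamma:\Gamma\to\cF_0$ with
\begin{equation}\label{cup}
\gamma(gh)=\gamma(g)+g\gamma(h)+\alpha(g)\cdot g\beta(h).
\end{equation}

On $N$ the map $\gamma$ is a cocycle. Adding a coboundary, we may assume that it vanishes on $Q$. Then $\gamma(b)$ is fixed by $Q$, so it is a constant function. Evaluating (\ref{cup}) at $e$ shows that $h\mapsto\gamma(h)(e)$ is a homomorphism $H\to\F$, and this vanishes at $b=[c,d]$. Hence $\gamma(b)=0$. Thus $\sigma(g)=\Sigma(\gamma(g))$ satisfies $\sigma(b)=0$ and
\begin{equation}\label{sigma}
\sigma(gh)+\sigma(g)+\sigma(h)=\omega(\psi(g),g\psi(h)).
\end{equation}

\smallskip
{\it Step 3: a second solution of {\rm(\ref{sigma})} on $H$.} Put $u=s^q+s_0^q\in V_q$ and $\phi(h)=hs_0^q+s_0^q$, so that $\psi(h)=\phi(h)+hu+u$. For $h\in H$ the function $\phi(h)\in V_q$ vanishes at $e$, so it lies in the $H$-invariant line $\F Y^q$. Therefore $\omega(\phi(g),g\phi(h))=0$ for $g,h\in H$. Define
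\[
\tau(h)=\omega(u,\psi(h))+\omega(\phi(h),hu)\qquad(h\in H).
\]
The cocycle identities for $\psi$ and $\phi$ give
\begin{align*}
\tau(gh)+\tau(g)+\tau(h)&=\omega(gu+u,g\psi(h))+\omega(\phi(g),g(hu+u))\\
&=\omega(\psi(g),g\psi(h)).
\end{align*}
By (\ref{sigma}), $\sigma+\tau$ is a homomorphism $H\to\F$. Hence $\tau(b)=\sigma(b)=0$.

On the other hand $\psi(b)=0$, so $\tau(b)=\omega(bu+u,bu)=\omega(u,bu)$. The element $b$ acts on $V_q$ as a transvection with fixed line $\F Y^q$, and $u\notin\F Y^q$ because $u(e)=s(e)^q\neq0$. Thus $\tau(b)\ne0$, a contradiction.
\end{proof}

\begin{proof}[{\textsc{Proof of Theorem \ref{thm:counter}}}]
Suppose that $a$ and $b$ are commutators in $\Gamma$ and that $[a,b]$ has order $17$. By Lemma \ref{lem:normalize} one of them inverts $[a,b]$, contrary to Lemma \ref{lem:invert}. So the compact set of $\delta_2$-values of $\Gamma$ contains no element of order $17$.

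Let $Q$ be a Sylow $17$-subgroup of $\Gamma$, which has order $17$. There is an open normal subgroup $U\le\Gamma_0$ of $\Gamma$ such that no coset $xU$ with $1\ne x\in Q$ contains a $\delta_2$-value. Then $\Gamma/U$ has no $\delta_2$-value of order $17$, and $G=(\Gamma/U)^{(\infty)}$ is the required group.

Finally, if $w=[u,v]$ is as in the statement, every $w$-value is a $\delta_2$-value. For a Sylow $17$-subgroup $P$ of $G$ we thus have $\langle P\cap G_w\rangle=1$, whereas $P\cap w(G)=P$.
\end{proof}

\end{document}
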